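\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title[Palindromes and Specializability]
{Palindromes and Specializability in the continued fraction expansions
of some sparse series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of van der Poorten and Shallit that, for every $k\geq 2$, the series
\[
\sum_{n=1}^{\infty}x^{-T_n},\qquad T_{n+k}=T_{n+k-1}+\dots+T_n ,
\]
with suitable initial values, has a \emph{specializable} continued fraction, that is, one whose partial quotients lie in $\Z[x]$.

This is a case of a general construction, which applies to the lengths of the palindromic prefixes of uncountably many infinite words. It also applies to the series $\sum x^{-q}$, taken over the denominators of the principal and intermediate convergents of a real number $[0;2,a_1,a_2,\dots]$. All partial sums of this series are specializable if every $a_n$ is congruent to $1$ or $2$ modulo $6$, and we show that this congruence is necessary for every $n\geq 8$.

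Specialization gives new classes of transcendental numbers for which both the digits and the regular continued fraction are predictable.
\end{abstract}

\maketitle

\section{Introduction}

A formula for a real number seldom says anything about its regular continued fraction. Among the exceptions are the Bessel quotients of Lehmer \cite{L73} and the series of B\"ohmer \cite{B27} and of Adams and Davison \cite{AD77}. Many later examples come from Laurent series in $1/x$ whose partial quotients happen to have integer coefficients. An integer may then be substituted for $x$, and for this reason such a series is called \emph{specializable}.

Kmo\v{s}ek \cite{K79} and Shallit \cite{S79,S82} discovered that $\sum x^{-\lambda_n}$ behaves in this way whenever
\begin{equation}\label{double}
\lambda_{n+1}\geq 2\lambda_n .
\end{equation}
The explanation is the folding lemma \cite{MF73,PS92}: each partial sum is a convergent of the next one, and the expansion grows by reflection. Symmetries of this kind also underlie the products of Mend\`es France and van der Poorten \cite{MP91} and the series of Tamura \cite{T91}. Cohn \cite{C96} determined, by means of fourteen congruences, the polynomials $f$ for which all partial sums of $\sum 1/f_n(x)$ are specializable, $f_n$ being the $n$-th iterate. Mc Laughlin \cite{M04} found seven congruence classes of polynomials which make $\prod(1+1/f_n(x))$ specializable.

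Once \eqref{double} fails, a new term alters the end of the expansion already found, and the folding lemma no longer applies. It was therefore a surprise when van der Poorten and Shallit \cite{PS93} showed, by an explicit calculation, that the series
\[
x^{-1}+x^{-2}+x^{-3}+x^{-5}+x^{-8}+x^{-13}+\cdots
\]
is specializable. They conjectured that the same is true, for suitable initial values, when the Fibonacci recurrence is replaced by
\[
T_{n+k}=T_{n+k-1}+T_{n+k-2}+\dots+T_n
\]
with any $k\geq2$. They also suggested that the phenomenon might be confined to this narrow class. We know of no earlier proof of their conjecture.

In this paper we prove it, and we find that the class is in fact very large. What matters is the relation
\begin{equation}\label{pal}
\lambda_{n+1}=2\lambda_n-\lambda_m\qquad(m<n),
\end{equation}
which also governs the lengths of the palindromic prefixes of episturmian words \cite{DJP01,F06,J05}. Under \eqref{pal} and a size condition, the expansion of a partial sum begins like that of the preceding partial sum. Read backwards, it begins, up to sign, like that of the preceding partial sum \emph{with the term $x^{-\lambda_m}$ deleted}. Thus one should carry through the induction a whole family of series with missing terms.

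This leads to the general construction of Theorem \ref{t1}. Theorem \ref{t2} contains the conjecture and the result on episturmian words. In Theorem \ref{t3} we attach a series to each irrational $\alpha=[0;2,a_1,a_2,\dots]$, the Fibonacci series being the case $a_n=1$. Apart from the first seven partial quotients, we determine exactly when all of its partial sums are specializable: the condition is
\[
a_n\equiv 1\text{ or }2 \pmod 6 .
\]
In these examples the exponents need not even grow exponentially.

\section{Some Preliminary Lemmas}

Notation: By a \emph{series} over a field we mean an expression $F=\sum_{j\geq1}c_jx^{-j}$, finite or infinite. Its \emph{exponents} are the $j$ with $c_j\neq0$, and its \emph{order} is its least exponent. We write $A_i/B_i$ for the convergents of $F$ and put $d_i=\deg B_i$, so that $0=d_0<d_1<\cdots$.

We use two standard facts. First, $F-A_i/B_i$ has order $d_i+d_{i+1}$, where $d_{i+1}=\infty$ if the expansion stops at the $i$-th convergent. Secondly, a reduced fraction $A/B$ is a convergent of $F$ if $F-A/B$ has order greater than $2\deg B$.

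For real $M$ put
\[
h_F(M)=\min_i|M-2d_i| .
\]
This function determines the $d_i$. It is a variant of the linear complexity profile of the sequence $(c_j)$; see \cite{N88}. The first three lemmas restate familiar facts in terms of it.

\begin{lemma}\label{l1}
If $F-G$ has order at least $\lambda$, then $h_F(M)=h_G(M)$ for all $M\leq\lambda$.
\end{lemma}

\begin{proof}
By the facts just recalled, $F$ and $G$ have the same convergents with $2d_i<\lambda$. Let $A/B$ be the last of these, and put $d=\deg B$. Let $d'$ be the next degree for $F$, so that $2d'\geq\lambda$. Later degrees do not affect $h_F(M)$ for $M\leq\lambda$.

If $d+d'<\lambda$, then $G-A/B$ also has order $d+d'$, so $d'$ is the next degree for $G$ too. Otherwise both $F-A/B$ and $G-A/B$ have order at least $\lambda$. For either series, any $M\leq\lambda$ is then at least as close to $2d$ as to twice the next degree.
\end{proof}

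Let $F$ be a finite series with greatest exponent $\lambda$ and last coefficient $c$. Then $P=x^\lambda F$ is a polynomial with $P(0)=c$. Expand $1/P$ in increasing powers of $x$, and define the \emph{reflection} of $F$ by
\begin{equation}\label{sharp}
F^\sharp=\text{the part of }\ x^{-\lambda}\Big(c-\frac{c^2}{P}\Big)\ \text{ made up of negative powers of }x .
\end{equation}
All exponents of $F^\sharp$ are less than $\lambda$.

\begin{lemma}\label{l2}
For $M\geq\lambda$ we have $h_F(M)=h_{F^\sharp}(2\lambda-M)$.
\end{lemma}

\begin{proof}
Let $F=[0;b_1,\dots,b_n]$. Then $A_n=\kappa P$ and $B_n=\kappa x^\lambda$ for a constant $\kappa$. The determinant formula gives $\kappa PB_{n-1}\equiv\pm1 \pmod{x^\lambda}$. Hence
\[
[0;b_n,\dots,b_1]=\frac{B_{n-1}}{B_n}
\]
is a non-zero constant multiple of $H=F^\sharp-cx^{-\lambda}$. The degrees belonging to $H$ are therefore the numbers $\lambda-d_i$, and so $h_F(M)=h_H(2\lambda-M)$. Since $2\lambda-M\leq\lambda$, Lemma \ref{l1} allows us to replace $H$ by $F^\sharp$.
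\end{proof}

A series with integer coefficients can be expanded over $\Q$ and over each $\F_p$. We call it \emph{stable} on a set $I\subset\mathbb R$ if the restriction of $h_F$ to $I$ is the same over all these fields. For the reduction of continued fractions modulo primes, see van der Poorten \cite{P98}.

\begin{lemma}\label{l3}
A series with integer coefficients is specializable if and only if it is stable on $\mathbb R$.
\end{lemma}

\begin{proof}
Let $F=cx^{-d}+\cdots$ with $c\neq0$. Its first partial quotient $b_1$ has leading term $x^d/c$. If $c\neq\pm1$, then $b_1\notin\Z[x]$, and $d_1$ changes modulo any prime factor of $c$. If $c=\pm1$, then $b_1$ and $1/F-b_1$ have integer coefficients, and their formation commutes with reduction modulo every prime. Now repeat the argument with $1/F-b_1$.
\end{proof}

If $F$ has integer coefficients and $c=\pm1$, then \eqref{sharp} also commutes with reduction. This gives two rules, which we use throughout.
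\begin{itemize}
\item[(R1)] Stability on a subset of $(-\infty,\lambda]$ depends only on the terms with exponent less than $\lambda$.
\item[(R2)] If the last term of $F$ is $\pm x^{-\lambda}$ and $I\subset[\lambda,\infty)$, then $F$ is stable on $I$ if and only if $F^\sharp$ is stable on $2\lambda-I$.
\end{itemize}
In particular, if $F=G\pm x^{-\lambda}$ with all exponents of $G$ less than $\lambda$, then
\begin{equation}\label{rule}
G\text{ and }F^\sharp\text{ specializable}\ \Longrightarrow\ F\text{ specializable}.
\end{equation}
If all exponents of $G$ are at most $\lambda/2$, then $F^\sharp=G$. This is the situation of the folding lemma.

We next compute the reflection when the large exponents lie in an arithmetic progression. Fix integers $\delta\geq1$ and $0\leq u\leq\delta$, and a series $B$ whose exponents are at most $\delta$. Put $\mu_t=u+t\delta$ and
\[
\ang{s_0,s_1,\dots,s_t}=B+\sum_{j=0}^{t}s_jx^{-\mu_j}.
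\]
If $u=0$, the constant term $s_0$ is discarded. We write $s^{[r]}$ for $r$ consecutive entries equal to $s$.

\begin{lemma}\label{l4}
Let $t\geq2$ and $s_t\neq0$, and put $S(y)=s_t+s_{t-1}y+\dots+s_0y^t$. Then
$\ang{s_0,\dots,s_t}^\sharp=\ang{s_0',\dots,s_{t-1}'}$, with the same $B$, where
\[
s'_{t-1}y+\dots+s_0'y^t\equiv s_t-\frac{s_t^2}{S(y)}\pmod{y^{t+1}}.
\]
\end{lemma}

\begin{proof}
Here $P=S(x^\delta)+Q$, where $Q=x^{\mu_t}B$ is divisible by $x^{\mu_t-\delta}$. Since $2\delta\leq\mu_t\leq(t+1)\delta$, each of $x^\delta Q$, $Q^2$ and $x^{(t+1)\delta}$ is divisible by $x^{\mu_t}$. Thus
\[
\frac1P\equiv\frac1{S(x^\delta)}-\frac{Q}{s_t^2}\pmod{x^{\mu_t}},
\]
and the result follows from \eqref{sharp}.
\end{proof}

We list the cases that will be needed. In all of them $\sigma=\pm1$ and $t\geq2$.
{\allowdisplaybreaks
\begin{align}
\ang{s_0,s_1,\sigma}^\sharp&=\ang{s_0-\sigma s_1^2,\,s_1},\label{ea}\\
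\ang{0^{[t]},\sigma}^\sharp&=B,\label{eb}\\
\ang{\sigma^{[t+1]}}^\sharp&=\ang{0^{[t-1]},\sigma},\label{ec}\\
\ang{0^{[t-1]},-\sigma,\sigma}^\sharp&=\ang{(-\sigma)^{[t]}},\label{ed}\\
\ang{1^{[t]},-1}^\sharp&=\ang{2^{t-1},\dots,4,2,1},\label{ee}\\
\ang{2^{t},\dots,4,2,1}^\sharp&=\ang{0^{[t-1]},2}.\label{ef}
\end{align}
}
For \eqref{ec}--\eqref{ef}, note that $S(y)$ is congruent respectively to
\[
\frac{\sigma}{1-y},\qquad \sigma(1-y),\qquad -\frac{1-2y}{1-y},\qquad\frac1{1-2y}.
\]

The modulus $6$ enters through the identity
\[
1+y^2+y^3+\cdots=\frac{1-y+y^2}{1-y}.
\]
Given $r\geq1$, let $(w_j)$ be the solution of $w_{j+1}=w_j-w_{j-1}$ with $w_{r-1}=1$ and $w_r=0$. It runs periodically through $1,1,0,-1,-1,0$. The identity gives
\begin{equation}\label{eg}
\ang{1^{[r]},0,1}^\sharp=\ang{w_0,\dots,w_r}.
\end{equation}
If $t\geq 2$ and $w_t=\sigma\neq0$, then
\begin{equation}\label{eh}
\ang{w_0,\dots,w_t}^\sharp=
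\begin{cases}
\ang{(-\sigma)^{[t-1]}},& w_{t-1}=0,\\
\ang{0^{[t-2]},-\sigma,\sigma},& w_{t-1}=\sigma,
\end{cases}
\end{equation}
since $S(y)$ is congruent to $\sigma(1-y)/(1-y+y^2)$ in the first case and to $\sigma/(1-y+y^2)$ in the second.

\section{Specializability for various infinite families of series}

We keep the notation of Lemma \ref{l4}, and suppose that $B$ has integer coefficients.

\begin{proposition}\label{p1}
Suppose that the four series $\ang{s_0,s_1}$ with $s_0,s_1\in\{0,1\}$ are specializable. Then

\textup{(i)} $\ang{1^{[t]}}$ is specializable for every $t\geq1$;

\textup{(ii)} $\ang{1^{[r]},0,1}$ is specializable for every positive $r\equiv1,2\pmod 6$.
\end{proposition}

\begin{proof}
(i) By \eqref{rule} and \eqref{eb},
\begin{equation}\label{single}
\ang{0^{[t]},\pm1}\text{ is specializable for }t\geq2 .
\end{equation}
So is $\ang{0,1}$, by hypothesis. Part (i) now follows by induction from \eqref{rule} and \eqref{ec}.

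\vspace{10pt}

(ii) By (i), \eqref{eg} and the rules (R1) and (R2), it is enough to show that the infinite series $W=\ang{w_0,w_1,\dots}$ is stable on $\mathbb R$. The congruence on $r$ means that $(w_j)_{j\geq0}$ is one of the sequences
\[
1,0,-1,-1,0,1,1,\dots\qquad\text{or}\qquad 1,1,0,-1,-1,0,1,1,\dots .
\]
Up to the first $\mu_t$ with $t\geq2$ and $w_t\neq0$, the stability of $W$ follows from that of $\ang{w_0,w_1}$.

Now take any $t\geq2$ with $w_t=\sigma\neq0$. We first observe that
\begin{equation}\label{const}
\ang{(-\sigma)^{[t-1]}}\text{ is stable on }[\mu_{t-2},\infty).
\end{equation}
For $\sigma=-1$ this follows from (i). For $\sigma=1$ we have $t\geq5$. The reflection of the series in \eqref{const} is then $\ang{0^{[t-3]},-1}$, to which \eqref{single} applies.

Suppose $w_{t-1}=0$. The next exponent of $W$ after $\mu_t$ is $\mu_{t+1}$. By \eqref{eh}, $W$ is stable on $[\mu_t,\mu_{t+1}]$ provided that $\ang{(-\sigma)^{[t-1]}}$ is stable on $[\mu_{t-1},\mu_t]$. This holds by \eqref{const}.

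Suppose $w_{t-1}=\sigma$, so that $t\geq3$. The next exponent is $\mu_{t+2}$. By \eqref{eh}, $W$ is stable on $[\mu_t,\mu_{t+2}]$ provided that $\ang{0^{[t-2]},-\sigma,\sigma}$ is stable on $[\mu_{t-2},\mu_t]$. On the left half of this interval we may replace the series by $\ang{0^{[t-2]},-\sigma}$. That series is covered by \eqref{single} if $t\geq4$, and equals $\ang{0,1}$ if $t=3$. On the right half, \eqref{ed} reduces the question to \eqref{const}.

These intervals cover the rest of the line, and so $W$ is stable on $\mathbb R$.
\end{proof}

We can now describe the general construction. It builds a set $E$ of exponents, together with a list $U$ of elements of $E$, which we call the \emph{reserve}. Repetitions are allowed in $U$.

Start with $E$ consisting of one positive integer, and with two copies of that integer in $U$. At any stage let $\lambda=\max E$. Call $u$ \emph{admissible} if $u=0$ or $u\in U$, and if $\delta=\lambda-u$ is positive and at least as large as every element of $E$ other than $\lambda$. There are three moves.

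\begin{itemize}
\item[(A)] Adjoin to $E$ any integer $\lambda'\geq2\lambda$. Add two copies of $\lambda'$ to $U$.
\item[(B)] Choose an admissible $u$, and adjoin $\lambda+\delta$ to $E$. Remove one copy of $u$ from $U$ (if $u\neq0$), and add $\lambda+\delta$.
\item[(C)] Choose an admissible $u$ and an integer $r\geq2$ with $r\equiv1,2\pmod 6$. Adjoin $\lambda+\delta,\lambda+2\delta,\dots,\lambda+r\delta$ to $E$. Remove all copies of $u$ and $\lambda$ from $U$, and add $\lambda+(r-1)\delta$ and $\lambda+r\delta$.
\end{itemize}

\begin{theorem}\label{t1}
Let $\lambda_1<\lambda_2<\cdots$ be the integers produced by any infinite sequence of these moves. Then $\sum_{n\geq1}x^{-\lambda_n}$ and all of its partial sums are specializable.
\end{theorem}

\begin{proof}
At every stage $\max E$ lies in $U$, and no integer occurs in $U$ more than twice. We show by induction that at every stage
\begin{equation}\label{ind}
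F_R=\sum_{e\in E}x^{-e}-\sum_{e\in R}x^{-e}
\end{equation}
is specializable for every sublist $R$ of $U$. At the start $F_R$ is $0$ or $\pm x^{-\lambda_1}$. We call a series \eqref{ind} \emph{old} or \emph{new} according as it belongs to the stage before or after a given move.

After move (A), a new series is $G$ or $G\pm x^{-\lambda'}$ with $G$ old. In the latter case the reflection is $G$, and \eqref{rule} applies.

For the other two moves we use the progression $\mu_t=u+t\delta$, so that $\mu_1=\lambda$. Admissibility gives $u\leq\delta$, and shows that all exponents outside the progression are at most $\delta$. We collect the corresponding terms in $B$.

After move (B), a new series is either old or of the form $\ang{s_0,s_1,1}$ with $s_1\in\{0,\pm1\}$. The series $\ang{s_0,s_1}$ is old. So is $\ang{s_0-1,s_1}$, because a copy of $u$ has been withdrawn from the reserve, or else $u=0$. By \eqref{ea} the reflection is one of these two series, and \eqref{rule} applies.

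After move (C), the coefficients at $u$ and $\lambda$ are not affected by $R$. A new series is thus one of
\[
\ang{1^{[r+2]}},\qquad\ang{1^{[r+1]}},\qquad\ang{1^{[r]}},\qquad\ang{1^{[r]},0,1}.
\]
With the same $B$, the four series $\ang{s_0,s_1}$ with $s_0,s_1\in\{0,1\}$ are old. Proposition \ref{p1} completes the induction.

Taking $R$ empty gives the partial sums at the ends of the moves. Those in the middle of a move (C) are covered by Proposition \ref{p1}(i). By (R1), the infinite series is stable on $(-\infty,\lambda_n]$ for every $n$. It is therefore specializable, by Lemma \ref{l3}.
\end{proof}

Move (A) alone gives the series of Kmo\v{s}ek and Shallit. To state the next theorem, we recall the construction of the standard episturmian words \cite{DJP01}. Let $\Delta=\Delta_1\Delta_2\cdots$ be an infinite word over any alphabet. Let $\pi_1$ be the empty word, and let $\pi_{n+1}$ be the shortest palindrome beginning with $\pi_n\Delta_n$. The $\pi_n$ are the palindromic prefixes of an infinite word, which is said to be \emph{directed} by $\Delta$. A \emph{run} of $\Delta$ is a maximal block of equal letters.

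\begin{theorem}\label{t2}
In each of the following cases, $\sum_{n\geq1}x^{-\lambda_n}$ and all of its partial sums are specializable.

\textup{(i)} For some $k\geq2$, we have $\lambda_n=2^{n-1}$ for $n\leq k$, and
\[
\lambda_{n+k}=\lambda_{n+k-1}+\dots+\lambda_n\qquad(n\geq1).
\]

\textup{(ii)} For some $k\geq2$, we have $\lambda_1\geq1$ and $\lambda_{n+1}\geq2\lambda_n$ for $n\leq k$, and
\[
\lambda_{n+1}=2\lambda_n-\lambda_{n-k}\qquad(n>k).
\]

\textup{(iii)} $\lambda_n=|\pi_n|+1$, where every run of $\Delta$ has finite length congruent to $1$ or $2$ modulo $6$.
\end{theorem}

Part (i) proves the conjecture of van der Poorten and Shallit. Its exponents are the distinct positive terms of the usual $k$-step Fibonacci sequence.

\begin{proof}
(i) Use move (A) to obtain $1,2,\dots,2^{k-1}$. We have
\[
\lambda_{k+1}=2\lambda_k-\lambda_1,\qquad \lambda_{n+1}=2\lambda_n-\lambda_{n-k}\quad(n>k).
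\]
So we apply move (B) with $u=\lambda_1,\lambda_1,\lambda_2,\lambda_3,\dots$ in turn. Each of these is in the reserve when it is needed, since $\lambda_1$ was entered twice. Each is admissible, since $\delta=\lambda_{n+1}-\lambda_n\geq\lambda_{n-1}$.

\vspace{10pt}

(ii) Use move (A) as far as $\lambda_{k+1}$, and then move (B) with $u=\lambda_1,\lambda_2,\dots$. Suppose $n>k$ and $\lambda_n\geq\lambda_{n-1}+\lambda_{n-2}$, as is the case for $n=k+1$. Then $\delta=\lambda_n-\lambda_{n-k}\geq\lambda_{n-1}$. Thus the move is allowed, and the same inequality holds at the next index.

\vspace{10pt}

(iii) Justin's formula \cite{J05} states that $|\pi_{n+1}|=2|\pi_n|+1$ if the letter $\Delta_n$ has not occurred before. Otherwise $|\pi_{n+1}|=2|\pi_n|-|\pi_m|$, where $m<n$ is the position of its last occurrence. Hence $\lambda_{n+1}=2\lambda_n-u$, with $u=0$ or $u=\lambda_m$ respectively.

A run of length $r$ beginning at position $n$ therefore adjoins $\lambda_n+\delta,\dots,\lambda_n+r\delta$, where $\delta=\lambda_n-u$. This is move (B) if $r=1$ and move (C) otherwise, provided that $u$ is admissible. That is clear for $u=0$, so let $u=\lambda_m$.

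After the run ending at position $m$, the number $\lambda_m$ is the second largest element of $E$, and it lies in the reserve. No run of another letter removes it. Next let $n'$ be the first position of the run ending at $n-1$. Then $m<n'$. By induction that run was an allowed move, so its difference $\lambda_n-\lambda_{n-1}$ is at least $\lambda_m$. This says that $\delta\geq\lambda_{n-1}$, as required.
\end{proof}

Remark: The Hankel determinant $\det(c_{i+j-1})_{1\leq i,j\leq m}$ of a series is non-zero exactly when $m$ is one of the $d_i$. By Lemma \ref{l3}, all Hankel determinants of the series in Theorem \ref{t1} are therefore $0$, $1$ or $-1$.

\section{The Case of Intermediate Convergents}

The congruence in move (C) cannot be dropped. To show this we consider the family in which the Fibonacci series lies most naturally.

Let $\alpha=[0;2,a_1,a_2,\dots]$ be irrational. Its convergents have denominators
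\[
q_0=1,\qquad q_1=2,\qquad q_{n+1}=a_nq_n+q_{n-1}.
\]
For $n\geq1$, the \emph{$n$-th progression} consists of the numbers
\[
q_{n-1}+tq_n,\qquad 0\leq t\leq a_n+1 .
\]
Its last two terms are $q_{n+1}$ and $q_n+q_{n+1}$. Let $E(\alpha)$ be the union of these progressions. It is the set of denominators of the principal and intermediate convergents of $\alpha$. Put
\[
S_\alpha=\sum_{q\in E(\alpha)}x^{-q}.
\]
For example, $E(\sqrt2-1)=\{1,2,3,5,7,12,17,29,41,\dots\}$.

\begin{theorem}\label{t3}
If $a_n\equiv1,2\pmod 6$ for every $n$, then $S_\alpha$ and all of its partial sums are specializable. Conversely, if all partial sums of $S_\alpha$ are specializable, then $a_n\equiv1,2\pmod 6$ for every $n\geq8$.
\end{theorem}

For the converse we need a way of detecting instability.

\begin{lemma}\label{l5}
Let $F=G+cx^{-\lambda}$ have integer coefficients, with $|c|\geq2$. Suppose that the exponents of $G$ are at most $\delta<\lambda$, and that $F^\sharp$ has an exponent less than $\lambda-\delta$. Then $F$ is not stable at $\lambda+\delta$.
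\end{lemma}

\begin{proof}
Modulo a prime factor of $c$, all the $d_i$ are at most $\delta$, and so $h_F(\lambda+\delta)\geq\lambda-\delta$. Over $\Q$, let $e$ be the order of $F^\sharp$, so that $0<e<\lambda-\delta$. Lemma \ref{l2} gives
\[
h_F(\lambda+\delta)=h_{F^\sharp}(\lambda-\delta)\leq|\lambda-\delta-2e|<\lambda-\delta.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Start from $1$, adjoin $2$ by move (A), and adjoin $3$ by move (B) with $u=1$. Then $\max E=q_0+q_1$, and $q_0,q_1$ are in the reserve.

Suppose that $\max E=q_{n-1}+q_n$, that the other elements of $E$ are at most $q_n$, and that $q_{n-1},q_n$ are in the reserve. Then $u=q_{n-1}$ is admissible, with $\delta=q_n$. Move (B), or move (C) with $r=a_n$, completes the $n$-th progression and restores these conditions with $n+1$ in place of $n$. The first assertion now follows from Theorem \ref{t1}.

For the converse, let $\Sigma_j(a,b,c)$ denote the partial sum of $S_\alpha$ ending at the exponent $q_{j-1}+q_j$, with the coefficients at
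\[
q_{j-1},\qquad q_j,\qquad q_{j-1}+q_j
\]
changed to the integers $a$, $b$, $c$. Call it \emph{good} if it is stable on
\[
I_j=[q_{j-1}+q_j,\ q_{j-1}+2q_j].
\]
Relative to the $j$-th progression this series is $\ang{a,c}$, and $I_j=[\mu_1,\mu_2]$. Relative to the $(j-1)$-st progression it is $\ang{1^{[r]},b,c}$ with $r=a_{j-1}$, the coefficient $a$ being part of $B$.

If $c=\pm1$, write the reflection of the latter as $\ang{s_0',s_1',\dots}$. The interval $2(q_{j-1}+q_j)-I_j$ contains $I_{j-1}$. Hence
\begin{equation}\label{desc}
\Sigma_j(a,b,\pm1)\text{ good}\ \Longrightarrow\ \Sigma_{j-1}(s_0',a,s_1')\text{ good}.
\end{equation}

\vspace{10pt}

Claim 1: If $j\geq3$ and $|c|\geq2$, then $\Sigma_j(a,b,c)$ is not good.

The exponent $1$ is not in the $(j-1)$-st progression. By Lemma \ref{l4}, the reflection therefore contains the term $x^{-1}$. Apply Lemma \ref{l5} with $\delta=q_j$.

\vspace{10pt}

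Claim 2: If $j\geq4$, then $\Sigma_j(a,2,c)$ is not good.

If $c=0$, the greatest exponent is $q_j$, and its coefficient is $2$. At the point $2q_j\in I_j$, the function $h$ vanishes over $\Q$ but not over $\F_2$. If $c=1$ or $c=-1$, the power series in Lemma \ref{l4} is respectively
\begin{align*}
\frac{2y-y^2}{1+y-y^2}&=2y-3y^2+5y^3-8y^4+\cdots,\\
\frac{2y-y^2}{1-3y+y^2}&=2y+5y^2+13y^3+34y^4+\cdots.
\end{align*}
In both, the coefficients increase in absolute value. So $|s_1'|\geq2$, and we use \eqref{desc} and Claim 1. Other values of $c$ are covered by Claim 1 directly.

\vspace{10pt}

Claim 3: Let $j\geq5$ and $2\leq t\leq a_j+1$, and let $\mu_t=q_{j-1}+tq_j$. Take the partial sum ending at $\mu_t$. Change its last coefficient to $-1$, and its coefficient at $q_j$ to any integer $b$. The resulting series is not stable on $[\mu_t,\mu_t+q_j]$.

Suppose that it is. By \eqref{ee}, $\ang{2^{t-1},\dots,2,1}$ is stable on $[\mu_{t-1},\mu_t]$. If $t=2$, this says that $\Sigma_j(2,b,1)$ is good, contrary to \eqref{desc} and Claim 2. If $t\geq3$, then \eqref{ef} shows that $\ang{0^{[t-2]},2}$ is stable on $[\mu_{t-2},\mu_{t-1}]$. For $t=3$ this contradicts Claim 1. For $t\geq4$ it contradicts Lemma \ref{l5} with $\delta=q_j$, since the reflection is $B$, which contains $x^{-1}$.

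\vspace{10pt}

Now suppose that all partial sums of $S_\alpha$ are specializable. Let $n\geq8$ and $r=a_n$. Consider the partial sum ending at $q_{n+1}+2q_{n+2}$. By \eqref{ea}, its reflection is the preceding partial sum with the term $x^{-q_{n+1}}$ deleted. This reflection is stable on $[0,q_{n+1}+2q_{n+2}]$.

From here on we work relative to the $n$-th progression. The element of $E(\alpha)$ following $q_n+q_{n+1}$ is $q_n+2q_{n+1}$. By (R1), $\ang{1^{[r]},0,1}$ is therefore stable on $[0,q_n+2q_{n+1}]$. By (R2) and \eqref{eg},
\[
\ang{w_0,\dots,w_r}\text{ is stable on }[q_n,\mu_{r+1}].
\]
We exclude four residue classes in turn.

If $r\equiv5$ or $0\pmod 6$, then $w_1=-1$, and so $\Sigma_n(w_0,1,-1)$ is good. This contradicts Claim 3 with $j=n-1$ and $t=a_{n-1}+1$.

If $r\equiv4\pmod 6$, the sequence $(w_j)$ begins $-1,0,1,1$. Starting from $[\mu_3,\mu_4]$, we find from \eqref{eh} that $\ang{0,-1,1}$ is stable on $[\mu_2,\mu_3]$. Then \eqref{ed} shows that $\ang{-1,-1}$ is stable on $[\mu_1,\mu_2]$. So $\Sigma_n(-1,1,-1)$ is good, and we have the same contradiction.

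If $r\equiv3\pmod 6$, the sequence begins $0,1,1,0$. Thus $\ang{0,1,1}$ is stable on $[\mu_3,\mu_4]$, and \eqref{ea} shows that $\ang{-1,1}$ is stable on $[\mu_0,\mu_1]$. By (R1), the partial sum ending at $q_{n-1}$, with its last coefficient changed to $-1$, is stable on $[q_{n-1},q_{n-1}+q_{n-2}]$. This again contradicts Claim 3. We take $j=n-2$ and $t=a_{n-2}$ if $a_{n-2}\geq2$, and $j=n-3$ and $t=a_{n-3}+1$ if $a_{n-2}=1$.

Hence $r\equiv1$ or $2\pmod 6$.
\end{proof}

\section{Specialization and Transcendence}

Let $F=\sum x^{-\lambda_n}$ be any series from Theorem \ref{t1}, and let $b\geq2$ be an integer. Substituting $x=b$ in the expansions of the partial sums gives continued fractions with integer entries. These are brought to regular form by the usual rules for zero and negative entries \cite{C96,PS93}.

The numbers obtained are all transcendental. We use the following case of Ridout's theorem \cite{R57}. If $\xi$ is a real algebraic irrational and $\epsilon>0$, then the inequality $|\xi-p/b^m|<b^{-(1+\epsilon)m}$ has only finitely many solutions in integers $p$ and $m\geq1$.

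\begin{proposition}
With $F$ and $b$ as above, $F(b)$ is transcendental.
\end{proposition}

\begin{proof}
In moves (B) and (C) we have $\delta\geq\lambda/2$. So the first exponent adjoined by any move is at least $3\lambda/2$. The base $b$ expansion of $F(b)$ therefore has infinitely many ones and arbitrarily long blocks of zeros, and $F(b)$ is irrational. The partial sums at the ends of the moves give infinitely many solutions of Ridout's inequality with $\epsilon=1/3$.
\end{proof}

As an illustration of the symmetry, take $k=3$ in Theorem \ref{t2}(i), so that the exponents are $1,2,4,7,13,24,\dots$. Since $13=2\cdot7-1$, the fifth partial sum is governed by the two expansions
\begin{align*}
x^{-1}+x^{-2}+x^{-4}+x^{-7}&=[0;\,x-1,\,x+2,\,x,\,-x^2+x-2,\,-x^2+1],\\
x^{-2}+x^{-4}+x^{-7}&=[0;\,x^2-1,\,x^2+x+2,\,x,\,x-2,\,x+1].
\end{align*}
Indeed,
\begin{multline*}
x^{-1}+x^{-2}+x^{-4}+x^{-7}+x^{-13}=[0;\,x-1,\,x+2,\,x,\,-x^2+x-2,\\
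-x^2-x,\ -x+2,\,-x,\,-x^2-x-2,\,-x^2+1].
\end{multline*}
The first four partial quotients come from the first expansion. The last four come from the second, reversed and with their signs changed. By Lemma \ref{l1}, all but the last belong to the infinite series. Putting $x=2$, we find
\[
\frac12+\frac1{2^2}+\frac1{2^4}+\frac1{2^7}+\frac1{2^{13}}+\frac1{2^{24}}+\cdots=[0;1,4,1,1,3,8,\dots].
\]

\section{Concluding Remarks}

We have not classified all specializable series $\sum x^{-\lambda_n}$, nor even those whose exponents satisfy a linear recurrence. The obstacle is visible in \eqref{ea}. If $2\lambda_n-\lambda_{n+1}$ is positive but is not an earlier exponent, the reflection inserts a term instead of deleting one, and further reflections insert more. It would be interesting to know whether, when $\lambda_{n+1}/\lambda_n$ tends to a limit in $(1,2)$, specializability forces \eqref{pal} for all large $n$.

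Two smaller questions remain in Theorem \ref{t3}. We have not determined exactly which values of $a_1,\dots,a_7$ may occur. Also, our converse assumes that every partial sum is specializable, and we have not shown that it suffices to assume this of $S_\alpha$ alone.

\end{document}
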